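\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SVD}{\mathrm{SVD}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\t}{^{\top}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{A Short Proof of the $\ell_{2,\infty}$ Tensor Perturbation Bound}
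\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Per-node guarantees for tensor data rest on row-wise error bounds for the higher-order orthogonal iteration (HOOI). Agterberg and Zhang proved such a bound under independent, heteroskedastic, subgaussian noise by following modified leave-one-out sequences through the initialization and every iteration. We give a short, self-contained proof with no auxiliary sequences. For each row we remove the noise from the corresponding slice, take the best low-rank approximation of the result, and regard that tensor as the signal. Its normal equations cancel the noise outside the slice to first order, so a spectral-norm analysis of HOOI already yields the row-wise bound. The argument covers the full range of dimensions, ranks and condition numbers in the original theorem. It also weakens the signal-strength condition and improves the error from $\kappa\mu_0\sigma\sqrt{r_k\log p}/\lambda$ to $\sigma\sqrt{r_k+\log p}/\lambda$. The per-node guarantee for the tensor mixed-membership blockmodel follows.
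\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Multiway data are often modeled as a tensor of low Tucker rank plus noise. Each row of a loading matrix then describes one node, such as a country in a trade network, and a guarantee for every node calls for an error bound in the $\ell_{2,\infty}$ norm. In the tensor mixed-membership blockmodel of \citet{AZ22}, for example, these rows lie in a simplex, and the memberships of a node are the barycentric coordinates of its row.

The main result of \citet{AZ22} is an $\ell_{2,\infty}$ bound for the loading matrices computed by HOOI, from which they deduce a per-node bound for the memberships. The proof is long. It attaches a modified HOOI sequence to every slice of the tensor, analyzes the initialization row by row through leave-one-out and leave-two-out estimators, and carries row-wise bounds and the proximity of all the sequences through a probabilistic induction.

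This paper replaces those sequences by one least squares fit per slice. Our contributions are the following.
\begin{itemize}
\item We prove the $\ell_{2,\infty}$ bound (Theorem \ref{thm:twoinfty}) from Wedin's inequality, the normal equations of least squares, and standard net bounds. The only induction is a deterministic scalar recursion, and the initialization needs only a constant bound in spectral norm.
\item The bound we obtain is stronger. It has no factor of the condition number or the incoherence, and it holds for all iterations at once. For comparable dimensions the signal condition becomes $\lambda/\sigma\gtrsim p^{3/4}+\kappa\sqrt p$, with no logarithm.
\item We deduce the per-node error bound for mixed memberships (Theorem \ref{thm:estimation}), with corresponding improvements.
\end{itemize}

The remainder of this section covers earlier work and notation. Section \ref{sec:main} states the results, Section \ref{sec:overview} explains the idea of the proof, and Section \ref{sec:discussion} concludes. The appendices contain the complete proofs.

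\subsection{Related Work}

HOOI is due to \citet{DDV00}. Its $\sin\Theta$ error was analyzed by \citet{ZX18} under Gaussian noise and by \citet{LRYZ21} under deterministic perturbations. Our Lemma \ref{lem:hooi} is a variant of those analyses, and the norm \eqref{eq:norm} is that of \citet{LRYZ21} with doubled ranks. The difference is that the leading term in Lemma \ref{lem:hooi} involves only the part of the perturbation that is tangent to the set of low-rank tensors.

The closest work is \citet{AZ22}, from which we take the model, the algorithms, and the device of zeroing one slice of the noise. We know of no other proof of their bound in its full generality. \citet{AZ24} reuse their leave-one-out sequences to obtain a first-order expansion for comparable dimensions. That expansion already gives the rate $\sigma\sqrt{r+\log p}/\lambda$ when its remainder is of lower order. Leave-one-out sequences also underlie entrywise results for tensor completion \citep{CLPC22,WCW21}; see also \citet{MX24}. For a single matricization, \citet{CLCPC21} give $\ell_{2,\infty}$ bounds for diagonal deletion, and \citet{ZC23} give bounds free of the condition number for a different estimator.

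Comparing an estimator with a leave-one-out \emph{minimizer} is an older idea, used for regression by \citet{EK13}. Applying a $\sin\Theta$ theorem in residual form to a leave-one-out matrix is central to \citet{ZB18} and \citet{AFWZ20}. \citet{CCFMY20} study an estimator through an auxiliary one that cannot be computed from the data. What we add is the use of the leave-one-out minimizer as the signal in a deterministic perturbation bound for HOOI.

The passage from loading matrices to memberships is not new. It follows \citet{AZ22}, who build on \citet{JKL17}, \citet{MSC21} and \citet{GV14}.

\subsection{Notation and Preliminaries}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|A\|_{2,\infty}$ for the largest row norm of $A$, $s_n(A)$ for its $n$th largest singular value, and $\SVD_n(A)$ for its leading $n$ left singular vectors. For matrices $U,U'$ of the same size with orthonormal columns, let
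\[
d(U,U')=\|\sin\Theta(U,U')\|=\|(I-UU\t)U'\|=\|UU\t-U'U'^{\top}\|.
\]
The singular values of $U\t U'$ lie between $(1-d(U,U')^2)^{1/2}$ and $1$, so its orthogonal polar factor $\sgn(U\t U')$ satisfies
\begin{equation}\label{eq:sgn}
\|U\t U'-\sgn(U\t U')\|\le d(U,U')^2 .
\end{equation}

Tensors are calligraphic and have size $p_1\times p_2\times p_3$ unless stated otherwise. The mode-$k$ matricization of $\cX$ is $X_k$. Whenever a mode $k$ is under discussion, $i<j$ denote the other two. We order columns so that $\cG\times_1B_1\times_2B_2\times_3B_3$ has matricization $B_kG_k(B_i\otimes B_j)\t$. The Tucker rank, $\rank(\cX)$, is the triple of ranks of the $X_k$, and triples are compared entrywise. Given $\br=(r_1,r_2,r_3)$, put $r=\max_kr_k$, $p=\max_kp_k$, $p_{\min}=\min_kp_k$, $r_{-k}=r_ir_j$ and $p_{-k}=p_ip_j$.

For a tensor $\cT$ of rank $\br$, let $T_k=U_k\Lambda_kV_k\t$ be a compact SVD, and set
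\[
P_k=U_kU_k\t,\qquad Q_k=P_i\otimes P_j,\qquad\text{so that}\quad Q_kV_k=V_k.
\]
The same letters with tildes refer to a tensor $\tilde\cT$. The signal strength, condition number and incoherence of $\cT$ are
\[
\lambda=\lambda_{\min}(\cT)=\min_ks_{r_k}(T_k),\qquad
\kappa=\max_k\frac{s_1(T_k)}{s_{r_k}(T_k)},\qquad
\mu_0=\max_k\sqrt{\frac{p_k}{r_k}}\,\|U_k\|_{2,\infty}.
\]
Note that $\kappa,\mu_0\ge1$. Perturbations are measured in the norm
\begin{equation}\label{eq:norm}
\|\cN\|_{\br}=\sup\{\langle\cN,\cX\rangle:\ \|\cX\|_F\le1,\ \rank(\cX)\le2\br\}\le\|\cN\|_F .
\end{equation}
Suppose that $B_i,B_j$ have ranks at most $2r_i,2r_j$. For unit vectors $x,y$ we have $x\t N_k(B_i\otimes B_j)y=\langle\cN,\cX\rangle$, where $X_k=xy\t(B_i\otimes B_j)\t$ and $\rank(\cX)\le2\br$. Hence $\|N_k(B_i\otimes B_j)\|\le\|\cN\|_{\br}\|B_i\|\|B_j\|$. In particular, if $Q=P_i\otimes P_j$ and $Q'=P_i'\otimes P_j'$ are formed from orthogonal projections of ranks $r_i,r_j$, then
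\begin{equation}\label{eq:lip}
\|N_kQ\|\le\|\cN\|_{\br},\qquad
\|N_k(Q-Q')\|\le2\|\cN\|_{\br}\max\{\|P_i-P_i'\|,\|P_j-P_j'\|\},
\end{equation}
because $Q-Q'=(P_i-P_i')\otimes P_j+P_i'\otimes(P_j-P_j')$.

Throughout, $K\ge1$ is an arbitrary fixed number that appears in the assumptions. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $K$.

\section{Main Results}\label{sec:main}

We observe
\[
\cY=\cT+\cZ,
\]
where $\cT$ is a deterministic tensor of known rank $\br$. The entries of $\cZ$ are independent and centered, with subgaussian ($\psi_2$) norm at most $\sigma$. Their variances may differ. In the tensor mixed-membership blockmodel one has, in addition,
\begin{equation}\label{eq:model}
\cT=\cS\times_1\Pi_1\times_2\Pi_2\times_3\Pi_3,
\end{equation}
where $\cS\in\mathbb R^{r_1\times r_2\times r_3}$ and each row of $\Pi_k\in\mathbb R^{p_k\times r_k}$ is a probability vector.

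\subsection{Estimation Procedure}

The procedure is that of \citet{AZ22}. Let $\Gamma(A)=A-\diag(A)$.
\begin{enumerate}
\item \emph{Initialization.} Let $\hat U_k^{(0)}$ consist of the leading $r_k$ eigenvectors of $\Gamma(Y_kY_k\t)$. (The matrix $\hat U_1^{(0)}$ is never used.)
\item \emph{HOOI.} In iteration $t=1,2,\dots$, for $k=1,2,3$ in turn, set $\hat U_k^{(t)}=\SVD_{r_k}\big(Y_k(\hat U_i\otimes\hat U_j)\big)$, where $\hat U_i,\hat U_j$ are the most recent estimates for the other modes.
\item \emph{Memberships.} Apply the successive projection algorithm to $\hat U_k^{(t)}$: repeat $r_k$ times the step of selecting a row of largest norm and projecting all rows onto its orthogonal complement. With $J_k$ the selected indices, output $\hat\Pi_k=\hat U_k^{(t)}\big(\hat U_k^{(t)}[J_k,\cdot]\big)^{-1}$.
\end{enumerate}

\subsection{Technical Assumptions}

The first assumption is needed only for membership estimation.

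\begin{assumption}[Memberships]\label{ass:model}
The model \eqref{eq:model} holds and $\cS$ has rank $\br$. Every standard basis vector occurs as a row of $\Pi_k$, and the eigenvalues of $\Pi_k\t\Pi_k$ lie in $[K^{-1}p_k/r_k,\,Kp_k/r_k]$.
\end{assumption}

\begin{assumption}[Incoherence and signal strength]\label{ass:signal}
For a sufficiently large constant $C_0=C_0(K)$,
\[
\text{\rm(a)}\ \ \mu_0^2r\le Kp_{\min}^{1/2},\qquad
\text{\rm(b)}\ \ \kappa^2\mu_0^2r\le\frac{p_{\min}}{16},\qquad
\text{\rm(c)}\ \ \frac{\lambda}{\sigma}\ge C_0\Big(\frac{p}{p_{\min}^{1/4}}+\kappa\sqrt p\Big).
\]
\end{assumption}

These conditions imply $r\le K\sqrt p$, $p\ge16$ and $\lambda/\sigma\ge C_0p^{3/4}$. The rate at which HOOI converges will be
\[
\rho=C_1\frac{\sqrt{pr}}{\lambda/\sigma},
\]
where $C_1=C_1(K)$ is fixed in the proof and $C_0$ is chosen after all other constants. By (a) and (c), $\rho\le C_1\sqrt K/C_0\le1/3$. In particular $\rho^t\le\sigma/\lambda$ for all $t\ge\log(\lambda/\sigma)$.

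The next lemma translates between the two sets of parameters. It is essentially in \citet{AZ22}, and we include the proof in Appendix \ref{app:estimation}.

\begin{lemma}\label{lem:model}
Let Assumption \ref{ass:model} hold and put $\Delta=\lambda_{\min}(\cS)$. Then $\lambda\asymp\Delta\sqrt{p_1p_2p_3/(r_1r_2r_3)}$, $\mu_0\asymp1$, and $\kappa$ is comparable to the condition number of $\cS$. Moreover $U_k=\Pi_kB_k$ for a square matrix $B_k$ whose singular values are all $\asymp\sqrt{r_k/p_k}$.
\end{lemma}

\subsection{Estimation Errors}

\begin{theorem}[Per-node error]\label{thm:estimation}
Let Assumptions \ref{ass:model} and \ref{ass:signal} hold. With probability at least $1-p^{-10}$, for every $t$ with $\rho^t\le\sigma/\lambda$ and every $k$, there is a permutation matrix $\mathcal P_k$ such that
\[
\|\hat\Pi_k\mathcal P_k-\Pi_k\|_{2,\infty}\lesssim\frac{\sqrt{r_{-k}(r_k+\log p)}}{(\Delta/\sigma)\sqrt{p_{-k}}}.
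\]
\end{theorem}

\subsection{The $\ell_{2,\infty}$ Tensor Perturbation Bound}

Theorem \ref{thm:estimation} follows from the next result, which holds for a general low-rank signal.

\begin{theorem}\label{thm:twoinfty}
Let Assumption \ref{ass:signal} hold and put $W_k^{(t)}=\sgn(U_k\t\hat U_k^{(t)})$. With probability at least $1-p^{-10}$, for every $t\ge1$ and every $k$,
\[
\|\hat U_k^{(t)}-U_kW_k^{(t)}\|_{2,\infty}\lesssim\frac{\sqrt{r_k+\log p}}{\lambda/\sigma}+\rho^t .
\]
The last term can be omitted for $t\ge\log(\lambda/\sigma)$.
\end{theorem}

\begin{remark}[Recovering the original theorems]
Theorem 2 of \citet{AZ22} assumes (a) together with
\[
\kappa^2\le c\,p_{\min}^{1/4},\qquad
\lambda/\sigma\gtrsim\kappa\sqrt{\log p}\;p/p_{\min}^{1/4},\qquad
r\lesssim\min_kr_k,\qquad \lambda/\sigma\le e^{c'p}.
\]
We do not need the last two conditions. The second implies (c) when its constant or $p$ is large, as their proof also requires. The base case of their induction takes $c\sqrt K\le1/4$, and then (b) holds because $\kappa^2\mu_0^2r\le\kappa^4\mu_0^2r\le c^2Kp_{\min}$. For arbitrary $c$, (b) holds once $p_{\min}\ge(16cK)^4$.

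Their number of iterations is of order $\log L$, where $L=(\lambda/\sigma)/(\kappa\sqrt{p_{\min}\log p})$. Their hypotheses give $L\gtrsim p^{1/4}$, hence $L\le\lambda/\sigma\lesssim Lp^{3/4}\lesssim L^4$. This number is therefore of order $\log(\lambda/\sigma)$, and any fixed multiple of $\log(\lambda/\sigma)$ makes $\rho^t\le\sigma/\lambda$ when $C_0$ is large enough. Since $\kappa,\mu_0\ge1$ and $r_k+\log p\le2r_k\log p$, Theorem \ref{thm:twoinfty} implies their bound $\kappa\mu_0\sqrt{r_k\log p}/(\lambda/\sigma)$.

The hypotheses of their Theorem 1 are the same conditions, rewritten in terms of $\Delta$ by Lemma \ref{lem:model}. Its bound $\kappa\sqrt{r^3\log p}/((\Delta/\sigma)\sqrt{p_{-k}})$ follows in the same way from Theorem \ref{thm:estimation}.
\end{remark}

\begin{remark}[Iterations and initialization]
If $r$ is bounded, then $\rho^3\lesssim\sigma/\lambda$, so three iterations attain the final rate. The proof uses the initialization only through $d(\hat U_k^{(0)},U_k)\le1/4$. Any initialization with this property may be substituted, however it depends on the data. Condition (b) and the term $\kappa\sqrt p$ in (c) serve only to verify this property for diagonal deletion.
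\end{remark}

\section{Overview of the Proof of Theorem \ref{thm:twoinfty}}\label{sec:overview}

Take $\sigma=1$ and consider row $m$ of the first mode. The noise in that row of the HOOI update is the $m$th slice of $\cZ$, multiplied by $\hat U_2$ and $\hat U_3$. The difficulty is that these two matrices depend on the slice.

HOOI sees only $\cY$, so we may analyze it using any decomposition $\cY=\tilde\cT+\cN$ in which $\tilde\cT$ has rank $\br$. Lemma \ref{lem:hooi} shows that, to leading order, the $k$th iterate approaches $\tilde U_k$ to within a multiple of $\delta_k/\lambda$, where
\[
\delta_k=\max\{\|N_k\tilde V_k\|,\ \|\tilde U_k\t N_k\tilde Q_k\|\}.
\]
The choice $\tilde\cT=\cT$ gives the familiar $\sin\Theta$ bound of order $\sqrt p/\lambda$.

We choose instead the best rank-$\br$ approximation to the data with the noise in slice $m$ removed. Then $\cN$ is the least squares residual plus that one slice. The normal equations say exactly that the residual contributes nothing to $\delta_k$. The slice is independent of $\tilde\cT$, and it contributes only $\sqrt{r_1+\log p}$ to $\delta_1$. So the whole $\sin\Theta$ distance from $\hat U_1^{(t)}$ to $\tilde U_1$ is as small as the row-wise error we want. Finally, row $m$ of $\tilde U_1$ is accurate because it was fitted to a row without noise. The tensor $\tilde\cT$ appears only in the analysis and is never computed.

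\section{Discussion}\label{sec:discussion}

The row-wise accuracy of HOOI follows from its stability in spectral norm, once that stability is measured around a suitable center. The same choice of center may be useful for other algorithms that contract toward a least squares solution. We have treated tensors of order three with independent subgaussian noise. We do not address the informal higher-order statement in \citet{AZ22}, symmetric tensors, or sharp bounds for sparse Bernoulli noise. In the last case the uniform bound on $\|\cZ\|_{\br}$ would need a replacement that reflects the sparsity.

\appendix

\section{Proof of Theorem \ref{thm:twoinfty}}

By rescaling, assume $\sigma=1$. The following is all we need from the initialization. It is proved in Section \ref{app:init}.

\begin{lemma}[Initialization]\label{lem:init}
With probability at least $1-6p^{-20}$, $d(\hat U_k^{(0)},U_k)\le1/4$ for every $k$.
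\end{lemma}

We bound one row of one loading matrix at a time. No step depends on where its mode comes in the order of updates, so we call the mode $1$ and the row $m$. Put
\[
u=\|e_m\t U_1\|,\qquad a=\sqrt{r_1+\log p},\qquad b=r+\sqrt{\log p},\qquad \xi=\frac{\rho\lambda}{24}=\frac{C_1}{24}\sqrt{pr}.
\]
Since $u\le\min\{1,\mu_0\sqrt{r_1/p_{\min}}\}$, conditions (a) and (c) give
\begin{equation}\label{eq:arith}
u\,(b+\rho\sqrt p)\le\sqrt{\log p}+\sqrt{r_1}\Big(\frac{\mu_0r}{\sqrt{p_{\min}}}+C_1\frac{\mu_0\sqrt r}{\sqrt{p_{\min}}}\cdot\frac p\lambda\Big)\lesssim a .
\end{equation}

\subsection{The Leave-One-Out Tensor}

Write $\cZ=\cZ'+\cZ''$, where $\cZ''$ agrees with $\cZ$ on the slice $M=\cZ_{m\cdot\cdot}\in\mathbb R^{p_2\times p_3}$ and vanishes elsewhere. Define
\[
\tilde\cT\in\operatorname*{arg\,min}_{\rank(\cX)\le\br}\|\cT+\cZ'-\cX\|_F,\qquad \cR=\cT+\cZ'-\tilde\cT .
\]
The constraint set is closed, so the minimizers form a nonempty compact set. We take the lexicographically first one. Then $\tilde\cT$ is a measurable function of $\cZ'$ and is independent of $M$.

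For every matrix $A$, the tensor $\tilde\cT\times_k(I+A\tilde\Lambda_k^{-1}\tilde U_k\t)$ has rank at most $\br$, and its mode-$k$ matricization is $\tilde T_k+A\tilde V_k\t$. For every core $\cG$, the tensor $\tilde\cT+\cG\times_1\tilde U_1\times_2\tilde U_2\times_3\tilde U_3$ also has rank at most $\br$. Thus $\tilde\cT$ is a least squares solution over each of these affine spaces, which gives the normal equations
\begin{equation}\label{eq:normal}
R_k\tilde V_k=0,\qquad \tilde U_k\t R_k\tilde Q_k=0\qquad(k=1,2,3).
\end{equation}

\subsection{Deterministic Bounds}

We use the inequality of \citet{W72} in the following form.

\begin{lemma}[Wedin]\label{lem:wedin}
Let $A$ have rank $n$ and compact SVD $U\Sigma V\t$, let $\|E\|<s_n(A)$, and let $\hat U=\SVD_n(A+E)$. Then
\[
d(\hat U,U)\le\frac{\max\{\|EV\|,\|U\t E\|\}}{s_n(A)-\|E\|}.
\]
\end{lemma}

\begin{proof}
Let $\hat V$ hold the matching right singular vectors. The matrix $(I-\hat U\hat U\t)(A+E)=(A+E)(I-\hat V\hat V\t)$ has norm at most $\|E\|$ by Weyl's inequality. Multiplying $U\Sigma=(A+E)V-EV$ by $I-\hat U\hat U\t$ therefore gives $s_n(A)\,d(\hat U,U)\le\|E\|\,d(\hat V,V)+\|EV\|$. By transposition, $s_n(A)\,d(\hat V,V)\le\|E\|\,d(\hat U,U)+\|U\t E\|$. Use the inequality whose left side is larger.
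\end{proof}

\begin{lemma}[HOOI around an arbitrary center]\label{lem:hooi}
Let $\cY=\tilde\cT+\cN$, where $\tilde\cT$ is any tensor of rank $\br$. Suppose that $\lambda_{\min}(\tilde\cT)\ge\ell>0$, that $\|\cN\|_{\br}\le\rho\ell/4$ with $0<\rho\le1/3$, and that $d(\hat U_k^{(0)},\tilde U_k)\le1/2$ for every $k$. Put
\[
\delta_k=\max\{\|N_k\tilde V_k\|,\ \|\tilde U_k\t N_k\tilde Q_k\|\},\qquad\delta=\max_k\delta_k .
\]
Then for every $t\ge1$ and every $k$,
\[
d(\hat U_k^{(t)},\tilde U_k)\le\frac{2\delta_k+3\rho\delta}{\ell}+\rho^t .
\]
\end{lemma}

\begin{proof}
Let $\tau=\rho\ell/4\le\ell/12$. Consider one update of mode $k$ whose inputs $\hat U_i,\hat U_j$ are within distance $\eps\le1/2$ of $\tilde U_i,\tilde U_j$. Put $\hat Q=\hat U_i\hat U_i\t\otimes\hat U_j\hat U_j\t$. The output is $\hat U_k=\SVD_{r_k}(A+E)$, where
\[
A=\tilde T_k\hat Q=\tilde U_k\tilde\Lambda_k(\hat Q\tilde V_k)\t,\qquad E=N_k\hat Q .
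\]
The columns of $\tilde V_k$ lie in the range of $\tilde U_i\otimes\tilde U_j$, so
\[
s_{r_k}(\hat Q\tilde V_k)\ge s_{r_i}(\hat U_i\t\tilde U_i)\,s_{r_j}(\hat U_j\t\tilde U_j)\ge1-\eps^2\ge3/4 .
\]
Hence $A$ has the same column space as $\tilde U_k$, $s_{r_k}(A)\ge3\ell/4$, and the right singular vectors of $A$ are $\hat Q\tilde V_kH$ with $\|H\|\le4/3$. By \eqref{eq:lip}, $\|E\|\le\tau$ and $\|N_k(\hat Q-\tilde Q_k)\|\le2\tau\eps$. Since $\tilde Q_k\tilde V_k=\tilde V_k$, both $\|E\hat Q\tilde V_k\|$ and $\|\tilde U_k\t E\|$ are at most $\delta_k+2\tau\eps$. Lemma \ref{lem:wedin} gives
\begin{equation}\label{eq:step}
d(\hat U_k,\tilde U_k)\le\frac{\frac43(\delta_k+2\tau\eps)}{\frac34\ell-\frac1{12}\ell}=\frac{2\delta_k}{\ell}+\rho\eps .
\end{equation}

By \eqref{eq:lip} we have $\delta\le\tau$, so the right side of \eqref{eq:step} is at most $1/3$. All iterates therefore stay within distance $1/2$. The sequence $\eps_t=3\delta/\ell+\rho^t$ is decreasing, with $\eps_0\ge1/2$ and $2\delta/\ell+\rho\eps_{t-1}\le\eps_t$. By induction over the updates, every input in iteration $t$ is within distance $\eps_{t-1}$ and every output is within distance $\eps_t$. Now apply \eqref{eq:step} with $\eps=\min\{\eps_{t-1},1/2\}$.
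\end{proof}

\subsection{Bounds on the Good Event}

Take $C_1\ge24$ large enough that the bound in Lemma \ref{lem:nets}(ii) is at most $\xi$. Let $\mathcal E$ be the event that
\begin{equation}\label{eq:G1}
\|\cZ\|_{\br}\le\xi,\qquad\max_kd(\hat U_k^{(0)},U_k)\le1/4,
\end{equation}
and that the following hold for every choice of the distinguished mode and row:
\begin{gather}
\max_k\|Z_k'Q_k\|\lesssim\sqrt p,\qquad\|U_1\t Z_1'Q_1\|\lesssim b,\qquad\|M\|\lesssim\sqrt p,\label{eq:G2}\\
\|e_m\t Z_1\tilde V_1\|\lesssim a,\qquad\|e_m\t Z_1\tilde Q_1\|\lesssim b.\label{eq:G3}
\end{gather}
The bounds \eqref{eq:G2} are instances of Lemma \ref{lem:nets}(i), since $Q_k$ has rank at most $r^2\lesssim p$. So are the bounds \eqref{eq:G3} after conditioning on $\cZ'$, since $\tilde V_1$ and $\tilde Q_1$ are then fixed and have ranks at most $r_1$ and $r^2$. There are seven bounds for each of at most $3p$ slices, so
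\[
\mathbb P(\mathcal E^c)\le(7+21p)\,p^{-20}\le p^{-10}.
\]
From here on we argue deterministically on $\mathcal E$.

\begin{lemma}[The leave-one-out tensor is close to the signal]\label{lem:loo}
On $\mathcal E$:
\begin{enumerate}
\item[\rm(i)] $\|\tilde\cT-\cT\|_F\le2\xi$, the rank of $\tilde\cT$ is $\br$, and $\lambda_{\min}(\tilde\cT)\ge\lambda/2$;
\item[\rm(ii)] $\theta:=\max_kd(\tilde U_k,U_k)\lesssim\sqrt p/\lambda$;
\item[\rm(iii)] $\|e_m\t\tilde U_1\|\le2u$ and $\|e_m\t(I-P_1)\tilde U_1\|\lesssim a/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Zeroing a slice increases neither the rank nor the Frobenius norm of a tensor, so $\|\cZ'\|_{\br}\le\|\cZ\|_{\br}\le\xi$. Recall also that $\xi\le\lambda/72$.

(i) The tensor $\cD=\tilde\cT-\cT$ has rank at most $2\br$. Since $\cT$ is feasible, $\|\cZ'-\cD\|_F\le\|\cZ'\|_F$. Expanding the square gives $\|\cD\|_F^2\le2\langle\cZ',\cD\rangle\le2\xi\|\cD\|_F$. Weyl's inequality then gives $s_{r_k}(\tilde T_k)\ge\lambda-2\xi\ge\lambda/2$.

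(ii) By \eqref{eq:normal}, $\tilde U_k\tilde\Lambda_k=(T_k+Z_k')\tilde V_k$. Since $(I-P_k)T_k=0$,
\begin{equation}\label{eq:identity}
(I-P_k)\tilde U_k=(I-P_k)Z_k'\tilde V_k\tilde\Lambda_k^{-1}.
\end{equation}
Using $\tilde V_k=\tilde Q_k\tilde V_k$ and \eqref{eq:lip}, we get
\[
\theta\le\frac2\lambda\max_k\|Z_k'\tilde Q_k\|\le\frac2\lambda\Big(\max_k\|Z_k'Q_k\|+2\xi\theta\Big).
\]
As $4\xi/\lambda\le1/2$, the claim follows from \eqref{eq:G2}.

(iii) Row $m$ of $Z_1'$ is zero, so row $m$ of \eqref{eq:identity} with $k=1$ equals $-e_m\t U_1U_1\t Z_1'\tilde V_1\tilde\Lambda_1^{-1}$. Hence
\[
\|e_m\t(I-P_1)\tilde U_1\|\le\frac{2u}{\lambda}\|U_1\t Z_1'\tilde Q_1\| .
\]
The last norm is at most $\xi$ by \eqref{eq:lip}, so $\|e_m\t\tilde U_1\|\le u+2u\xi/\lambda\le2u$. The same norm is also at most $\|U_1\t Z_1'Q_1\|+2\xi\theta\lesssim b+\rho\sqrt p$, and \eqref{eq:arith} gives the second claim.
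\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:twoinfty}}

\textbf{Step 1: Changing the center.} Put
\[
\cN=\cY-\tilde\cT=\cZ-(\tilde\cT-\cT)=\cR+\cZ''.
\]
By \eqref{eq:G1} and Lemma \ref{lem:loo}(i), $\|\cN\|_{\br}\le3\xi=\rho\lambda/8$. By \eqref{eq:G1} and Lemma \ref{lem:loo}(ii), $d(\hat U_k^{(0)},\tilde U_k)\le1/4+\theta\le1/2$ when $C_0$ is large. So Lemma \ref{lem:hooi} applies with $\ell=\lambda/2$.

\medskip\noindent
\textbf{Step 2: Only the slice contributes.} By \eqref{eq:normal}, we may replace $\cN$ by $\cZ''$ in the definition of $\delta_k$. The matricizations of $\cZ''$ are
\[
Z_1''=e_me_m\t Z_1,\qquad Z_2''=e_m\t\otimes M,\qquad Z_3''=e_m\t\otimes M\t .
\]
Therefore Lemma \ref{lem:loo}(iii), \eqref{eq:G2} and \eqref{eq:G3} give
\begin{align*}
\delta_1&=\max\big\{\|e_m\t Z_1\tilde V_1\|,\ \|e_m\t\tilde U_1\|\,\|e_m\t Z_1\tilde Q_1\|\big\}\lesssim a+ub,\\
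\delta_k&\le\|Z_k''\tilde Q_k\|\le\|e_m\t\tilde U_1\|\,\|M\|\lesssim u\sqrt p\qquad(k=2,3).
\end{align*}
Lemma \ref{lem:hooi} and \eqref{eq:arith} now show that, for all $t\ge1$,
\[
\eta_t:=d(\hat U_1^{(t)},\tilde U_1)\lesssim\frac{a+u(b+\rho\sqrt p)}{\lambda}+\rho^t\lesssim\frac a\lambda+\rho^t .
\]

\medskip\noindent
\textbf{Step 3: Reading off the row.} Write $\hat U=\hat U_1^{(t)}$ and $W=W_1^{(t)}$. Then
\[
\hat U-U_1W=(I-P_1)\tilde U_1\tilde U_1\t\hat U+(I-P_1)(I-\tilde P_1)\hat U+U_1(U_1\t\hat U-W).
\]
Row $m$ of the first term has norm $\lesssim a/\lambda$ by Lemma \ref{lem:loo}(iii). The second term has spectral norm at most $\eta_t$. By \eqref{eq:sgn}, row $m$ of the third has norm at most $u(\eta_t+\theta)^2\le2\eta_t+2u\theta^2$. Since $\sqrt p/\lambda\le\rho$, \eqref{eq:arith} gives $u\theta^2\lesssim u\rho\sqrt p/\lambda\lesssim a/\lambda$. Altogether,
\[
\|e_m\t(\hat U_1^{(t)}-U_1W_1^{(t)})\|\lesssim\frac{\sqrt{r_1+\log p}}{\lambda}+\rho^t .
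\]
The matrix $W_1^{(t)}$ does not depend on $m$, and the single event $\mathcal E$ serves for all modes, rows and iterations. This proves the theorem.\qed

\subsection{The Initialization}\label{app:init}

\begin{proof}[Proof of Lemma \ref{lem:init}]
Let $\lambda_k=s_{r_k}(T_k)\ge\lambda$, and write $\Gamma(Y_kY_k\t)=T_kT_k\t+E$ with
\[
E=-\diag(T_kT_k\t)+\Gamma(Z_kT_k\t+T_kZ_k\t)+\Gamma(Z_kZ_k\t).
\]
By (b), the first term has norm at most $\|U_k\|_{2,\infty}^2\kappa^2\lambda_k^2\le\lambda_k^2/16$. Since $\|\Gamma(A)\|\le2\|A\|$, the second has norm at most $4\kappa\lambda_k\|Z_kV_k\|$. By Lemma \ref{lem:nets}(i) and (iii), $\|Z_kV_k\|\lesssim\sqrt p$ and $\|\Gamma(Z_kZ_k\t)\|\lesssim p^{3/2}$ for all $k$, with probability at least $1-6p^{-20}$. Condition (c) gives $\lambda_k\ge C_0\max\{\kappa\sqrt p,\,p^{3/4}\}$, so $\|E\|\le\lambda_k^2/5$ when $C_0$ is large.

The $r_k$ largest eigenvalues of $T_kT_k\t+E$ are then at least $4\lambda_k^2/5$, and the others have modulus at most $\lambda_k^2/5$. Its leading eigenvectors are thus its leading singular vectors, and Lemma \ref{lem:wedin} gives $d(\hat U_k^{(0)},U_k)\le1/4$.
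\end{proof}

\section{Proofs for Mixed-Membership Estimation}\label{app:estimation}

\begin{proof}[Proof of Lemma \ref{lem:model}]
We have $T_k=\Pi_kS_k(\Pi_i\otimes\Pi_j)\t$. The matrices $\Pi_k$ and $\Pi_i\otimes\Pi_j$ have full column rank, with all singular values of order $\sqrt{p_k/r_k}$ and $\sqrt{p_{-k}/r_{-k}}$ respectively. Hence $s_n(T_k)\asymp s_n(S_k)\sqrt{p_1p_2p_3/(r_1r_2r_3)}$ for $n\le r_k$, which proves the claims about $\lambda$ and $\kappa$.

The column spaces of $U_k$ and $\Pi_k$ agree, so $U_k=\Pi_kB_k$ with $B_k$ invertible. From $U_k\t U_k=I$ we get $B_kB_k\t=(\Pi_k\t\Pi_k)^{-1}$, which gives the singular values of $B_k$. The rows of $\Pi_k$ have norm at most one, so $\|U_k\|_{2,\infty}\le\|B_k\|\lesssim\sqrt{r_k/p_k}$.
\end{proof}

Like \citet{AZ22}, we rely on the robustness of successive projection. The following is Theorem 3 of \citet{GV14} for the Euclidean norm, with its constants rounded. The case $n=1$ is trivial.

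\begin{lemma}[Gillis and Vavasis]\label{lem:spa}
Let $B$ be an invertible $n\times n$ matrix and put $\gamma=s_1(B)/s_n(B)$. Let the rows of $\Pi$ be probability vectors in $\mathbb R^n$ that include every standard basis vector. Suppose that $\|E\|_{2,\infty}\le\eps<s_n(B)/(324\gamma^2\sqrt n)$. Then the $n$ rows of $\Pi B+E$ selected by successive projection can be ordered to form a matrix $\hat B$ with $\|\hat B-B\|_{2,\infty}\le81\gamma^2\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:estimation}]
Work on the event of Theorem \ref{thm:twoinfty}, and put $B=B_kW_k^{(t)}$. Then $\hat U_k^{(t)}=\Pi_kB+E$ with
\[
\|E\|_{2,\infty}\le\eps,\qquad\eps\asymp\frac{\sqrt{r_k+\log p}}{\lambda/\sigma}.
\]
Since $r_k+\log p\lesssim\sqrt p$ and $\lambda/\sigma\ge C_0p^{3/4}$, we have $\eps\lesssim C_0^{-1}p^{-1/2}$. By Lemma \ref{lem:model}, $\gamma\lesssim1$ and $s_{r_k}(B)/\sqrt{r_k}\asymp p_k^{-1/2}$. So Lemma \ref{lem:spa} applies when $C_0$ is large. It gives $\|\hat B-B\|\le81\gamma^2\sqrt{r_k}\,\eps\le s_{r_k}(B)/4$, and hence $\|\hat B^{-1}\|\lesssim\sqrt{p_k/r_k}$.

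Reordering the selected rows permutes the columns of $\hat\Pi_k$. Thus, for some permutation matrix $\mathcal P_k$,
\[
\hat\Pi_k\mathcal P_k-\Pi_k=\hat U_k^{(t)}\hat B^{-1}-\Pi_k=\big(E+\Pi_k(B-\hat B)\big)\hat B^{-1}.
\]
Each row of $\Pi_k(B-\hat B)$ is a convex combination of rows of $B-\hat B$. Every row of the right side therefore has norm $\lesssim\eps\sqrt{p_k/r_k}$. Substituting the expression for $\lambda$ from Lemma \ref{lem:model} completes the proof.
\end{proof}

\section{Auxiliary Probabilistic Bounds}

The following estimates are standard net arguments.

\begin{lemma}\label{lem:nets}
Let the matrix $Z$ and the tensor $\cZ$ have independent centered entries with $\psi_2$ norm at most $1$, and let $r\le K\sqrt p$. Each of the following holds with probability at least $1-p^{-20}$.
\begin{enumerate}
\item[\rm(i)] $\|A\t ZB\|\lesssim\sqrt{\rank(A)+\rank(B)+\log p}$, for fixed matrices with $\|A\|,\|B\|\le1$.
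\item[\rm(ii)] $\|\cZ\|_{\br}\lesssim\sqrt{pr}$.
\item[\rm(iii)] $\|\Gamma(Z_kZ_k\t)\|\lesssim p^{3/2}$, for a fixed mode $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Hoeffding and Bernstein inequalities \citep[Sections 2.6--2.8]{V18}. For a fixed array $X$ with $\|X\|_F\le1$, the variable $\langle Z,X\rangle$ has $\psi_2$ norm $\lesssim1$, so it is $\lesssim\sqrt s$ in modulus with probability at least $1-2e^{-s}$. A sum of $n$ independent centered variables with subexponential ($\psi_1$) norm $\lesssim1$ is $\lesssim\sqrt{ns}+s$ in modulus with the same probability.

Let $F$ be a multilinear form with at most four arguments, ranging over the unit balls of normed spaces of total dimension $D$. By comparison of volumes, these balls have $1/8$-nets whose product has at most $17^D$ points. Moving the arguments to the nets one at a time changes $F$ by at most $\frac12\sup|F|$. Hence $\sup|F|$ is at most twice the maximum of $|F|$ over the product net. The same holds for a quadratic form on one ball. In each case below, take a union bound over the net with $s=D\log17+20\log p+1$.

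(i) Use $F(x,y)=x\t Zy$ on the Euclidean unit balls of the column spaces of $A$ and $B$.

(ii) Use $F=\langle\cZ,\cG\times_1B_1\times_2B_2\times_3B_3\rangle$, with the Frobenius norm on $\cG\in\mathbb R^{2r_1\times2r_2\times2r_3}$ and the spectral norm on $B_k\in\mathbb R^{p_k\times2r_k}$. The tensors obtained from the unit balls are exactly those in \eqref{eq:norm}, and $D\le8r^3+6pr\lesssim pr$.

(iii) Let $z_1,z_2,\dots$ be the columns of $Z_k$. For $\|x\|\le1$,
\[
x\t\Gamma(Z_kZ_k\t)x=\sum_l\Big((x\t z_l)^2-\sum_hx_h^2(z_l)_h^2\Big)
\]
is a sum of at most $p^2$ independent centered variables with $\psi_1$ norm $\lesssim1$. Here $D\le p$, so $s\lesssim p$ and the bound is $\lesssim p^{3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abbe et~al.(2020)]{AFWZ20}
E.~Abbe, J.~Fan, K.~Wang, and Y.~Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Annals of Statistics}, 48, 2020.

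\bibitem[Agterberg and Zhang(2022)]{AZ22}
J.~Agterberg and A.~R. Zhang. Estimating higher-order mixed memberships via the $\ell_{2,\infty}$ tensor perturbation bound. arXiv:2212.08642, 2022.

\bibitem[Agterberg and Zhang(2024)]{AZ24}
J.~Agterberg and A.~R. Zhang. Statistical inference for low-rank tensors: Heteroskedasticity, subgaussianity, and applications. arXiv:2410.06381, 2024.

\bibitem[Cai et~al.(2021)]{CLCPC21}
C.~Cai, G.~Li, Y.~Chi, H.~V. Poor, and Y.~Chen. Subspace estimation from unbalanced and incomplete data matrices: $\ell_{2,\infty}$ statistical guarantees. \emph{Annals of Statistics}, 49, 2021.

\bibitem[Cai et~al.(2022)]{CLPC22}
C.~Cai, G.~Li, H.~V. Poor, and Y.~Chen. Nonconvex low-rank tensor completion from noisy data. \emph{Operations Research}, 70, 2022.

\bibitem[Chen et~al.(2020)]{CCFMY20}
Y.~Chen, Y.~Chi, J.~Fan, C.~Ma, and Y.~Yan. Noisy matrix completion: Understanding statistical guarantees for convex relaxation via nonconvex optimization. \emph{SIAM Journal on Optimization}, 30, 2020.

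\bibitem[De~Lathauwer et~al.(2000)]{DDV00}
L.~De~Lathauwer, B.~De~Moor, and J.~Vandewalle. On the best rank-1 and rank-$(R_1,R_2,\dots,R_N)$ approximation of higher-order tensors. \emph{SIAM Journal on Matrix Analysis and Applications}, 21, 2000.

\bibitem[El~Karoui et~al.(2013)]{EK13}
N.~El~Karoui, D.~Bean, P.~J. Bickel, C.~Lim, and B.~Yu. On robust regression with high-dimensional predictors. \emph{Proceedings of the National Academy of Sciences}, 110, 2013.

\bibitem[Gillis and Vavasis(2014)]{GV14}
N.~Gillis and S.~A. Vavasis. Fast and robust recursive algorithms for separable nonnegative matrix factorization. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 36, 2014.

\bibitem[Jin et~al.(2017)]{JKL17}
J.~Jin, Z.~T. Ke, and S.~Luo. Mixed membership estimation for social networks. arXiv:1708.07852, 2017.

\bibitem[Luo et~al.(2021)]{LRYZ21}
Y.~Luo, G.~Raskutti, M.~Yuan, and A.~R. Zhang. A sharp blockwise tensor perturbation bound for orthogonal iteration. \emph{Journal of Machine Learning Research}, 22, 2021.

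\bibitem[Ma and Xia(2024)]{MX24}
W.~Ma and D.~Xia. Statistical inference in tensor completion: Optimal uncertainty quantification and statistical-to-computational gaps. arXiv:2410.11225, 2024.

\bibitem[Mao et~al.(2021)]{MSC21}
X.~Mao, P.~Sarkar, and D.~Chakrabarti. Estimating mixed memberships with sharp eigenvector deviations. \emph{Journal of the American Statistical Association}, 116, 2021.

\bibitem[Vershynin(2018)]{V18}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wang et~al.(2021)]{WCW21}
H.~Wang, J.~Chen, and K.~Wei. Implicit regularization and entrywise convergence of Riemannian optimization for low Tucker-rank tensor completion. arXiv:2108.07899, 2021.

\bibitem[Wedin(1972)]{W72}
P.-\AA. Wedin. Perturbation bounds in connection with singular value decomposition. \emph{BIT}, 12, 1972.

\bibitem[Zhang and Xia(2018)]{ZX18}
A.~Zhang and D.~Xia. Tensor SVD: Statistical and computational limits. \emph{IEEE Transactions on Information Theory}, 64, 2018.

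\bibitem[Zhong and Boumal(2018)]{ZB18}
Y.~Zhong and N.~Boumal. Near-optimal bounds for phase synchronization. \emph{SIAM Journal on Optimization}, 28, 2018.

\bibitem[Zhou and Chen(2023)]{ZC23}
Y.~Zhou and Y.~Chen. Deflated HeteroPCA: Overcoming the curse of ill-conditioning in heteroskedastic PCA. arXiv:2303.06198, 2023.

\end{thebibliography}

\end{document}
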